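\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Op}{\operatorname{Op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Transmission eigenvalues]{Discreteness, existence and Weyl asymptotics of transmission eigenvalues}
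\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interior transmission problems of Schr\"odinger and acoustic type for an arbitrary differential operator with constant real coefficients. For positive perturbations, we determine exactly which operators always have a discrete set of transmission eigenvalues. For these operators the Schr\"odinger problem has only finitely many real transmission eigenvalues, while the acoustic problem has infinitely many, and we find their order of growth. For semibounded hypoelliptic operators we prove the Weyl law on any bounded open set, for any bounded measurable perturbation with a definite sign near the boundary. For the Laplacian with smooth data we remove the $\eps$-loss from the remainder, which answers a question of Vodev in the isotropic case.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a non-empty bounded open set, let $V\in L^\infty(\Omega)$ be real-valued, and let $P=P(D)$, $D=-i\p$, be a differential operator of order $m\ge1$ with constant real coefficients. We write $\|\cdot\|$ for the $L^2$-norm, and $H=H^P_0(\Omega)$ for the completion of $C_0^\infty(\Omega)$ in the norm $\|Pu\|$. The \emph{interior transmission problem} reads
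\begin{equation}\label{ITP}
\begin{aligned}
(P-\lambda)v&=0\quad\text{in }\Omega,\\
(P-\lambda+\gamma V)w&=0\quad\text{in }\Omega,\\
v-w&\in H,
\end{aligned}
\end{equation}
where $\gamma=1$ in the \emph{Schr\"odinger case}, and $\gamma=-\lambda\neq0$ in the \emph{acoustic case}. We put $\rho=1$ in the first case and $\rho=1+V$ in the second. A number $\lambda\in\C$ is a \emph{transmission eigenvalue} when \eqref{ITP} has a solution $(v,w)\ne(0,0)$ in $L^2(\Omega)^2$. Let $N(r)$ be the number of transmission eigenvalues with $|\lambda|\le r$, counted with algebraic multiplicity, and let $N_\R(r)$ be the number of real ones among them.

The problem comes from inverse scattering \cite{CM}, where every non-scattering energy is a transmission eigenvalue; see \cite{CV} for a recent survey. Most of what is known concerns the acoustic case with $P=-\Delta$. For $V\ge\delta>0$, real transmission eigenvalues were first found by P\"aiv\"arinta and Sylvester \cite{PS}, when $V$ is large. Cakoni, Gintides and Haddar \cite{CGH} showed that there are always infinitely many, and Serov and Sylvester \cite{SS} bounded $N_\R(r)$ from below. Sylvester \cite{Sy} proved discreteness with a sign condition near the boundary only. The Weyl law for $N(r)$ is due to Faierman \cite{Fa} and Robbiano \cite{Ro}, and was extended to anisotropic media of finite smoothness by Fornerod and Nguyen \cite{FN}. These proofs require regularity of $\p\Omega$ and of $V$. The Weyl law of \cite{NN} for continuous coefficients assumes complementing conditions, which \eqref{ITP} does not satisfy. For smooth data, the work of Petkov and Vodev \cite{PV} and Vodev \cite{V2} gives the remainder $\mathcal O_\eps(r^{(n-1)/2+\eps})$. Whether one can take $\eps=0$ is stated as an open problem in \cite[Section 2]{V2}. In the Schr\"odinger case with $P=-\Delta$ and smooth data, infinitely many complex transmission eigenvalues were obtained in \cite{BP}.

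General operators $P$ were introduced into the subject by Hitrik, Krupchyk, Ola and P\"aiv\"arinta \cite{HKOP}, who assume that $V\ge\delta>0$. Let
\[
\tilde P(\xi)=\Big(\sum_\alpha|\p^\alpha P(\xi)|^2\Big)^{1/2},\qquad
\Lambda(P)=\{\eta\in\R^n:\eta\cdot\nabla P\equiv0\}.
\]
They prove discreteness when $\tilde P(\xi)\to\infty$ as $|\xi|\to\infty$, that is, when $\Lambda(P)=\{0\}$. In the Schr\"odinger case they also require $P$ to be semibounded. Their general results on infinitely many real eigenvalues are conditional on the existence of real eigenvalues for small balls, which they verify in the acoustic case for $\Delta^2$ and for the Dirac system in $\R^3$. The later papers \cite{HKOP2,GVZ} deal with elliptic operators.

In this paper we prove the following results. In (A) and (B) we assume, as in \cite{HKOP}, that $V\ge\delta>0$.

\smallskip
(A) The Schr\"odinger transmission eigenvalues are discrete for all $\Omega$ and $V$ if and only if the space
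\[
\Lambda'(P)=\{\eta\in\R^n:\eta\cdot\nabla P\text{ is constant}\}
\]
is trivial. In the acoustic case the necessary and sufficient condition is $\Lambda(P)=\{0\}$ (Theorem \ref{thm_disc}).

\smallskip
(B) In the acoustic case, for every $P$ with $\Lambda(P)=\{0\}$,
\begin{equation}\label{Phi}
N_\R(r)\asymp N(r)\asymp\Phi(r):=(2\pi)^{-n}\,|\{\xi:\tilde P(\xi)\le r\}|
\end{equation}
(Theorem \ref{thm_ac}). In the Schr\"odinger case with $\Lambda'(P)=\{0\}$ only finitely many transmission eigenvalues are real, but the potential $tV$ has infinitely many non-real ones for all $t>0$ outside a countable set (Theorem \ref{thm_sch}).

\smallskip
(C) Let $P$ be hypoelliptic and bounded from below, let $\rho\geq\delta$, and let $V$ have a definite sign near $\p\Omega$. Then in both cases
\[
N(r)\sim\Phi(r)\int_\Omega(1+\rho^a)\,dx,\qquad a=\lim_{r\to\infty}\frac{\log\Phi(r)}{\log r}
\]
(Theorem \ref{thm_weyl}). No regularity of $\Omega$ or $V$ is assumed. To our knowledge this is new already for the Laplacian.

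\smallskip
(D) In the acoustic case with $P=-\Delta$ and smooth data, the Weyl law holds with the remainder $\mathcal O(r^{(n-1)/2})$ (Theorem \ref{thm_rem}).

\smallskip
We do not know whether the countable exceptional set in (B) can be non-empty. By (C), it is empty for semibounded hypoelliptic operators. Vodev's question also covers anisotropic problems, which are not considered here.

The paper is organized as follows. Section \ref{s2} reduces \eqref{ITP} to a linear pencil and bounds $N(r)$ from above. Section \ref{s3} contains (A), and Sections \ref{s4} and \ref{s5} contain (B). We prove (C) in Section \ref{s6} and (D) in Section \ref{s7}.

\section{Interior transmission eigenvalues: The linear pencil}\label{s2}

Functions on $\Omega$ are extended by zero, and $\|\cdot\|_p$ denotes the norm of the Schatten class $\mathcal C_p$. We refer to \cite{Si} for these classes and for determinants. The first lemma is H\"ormander's inequality \cite{H55}. We recall the proof because we need the constant to be independent of the polynomial.

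\begin{lem}\label{lem_H}
There is $C=C(m,\Omega)$ such that $\|\tilde Q(D)u\|\le C\|Q(D)u\|$ for all $u\in C_0^\infty(\Omega)$ and all real polynomials $Q$ of degree at most $m$.
\end{lem}

\begin{proof}
Let $|x|\le R$ on $\Omega$, and write $Q_j=\p_jQ$, $Q_{jj}=\p_j^2Q$. Since $Q_j(D)=i[Q(D),x_j]$,
\[
\|Q_ju\|^2=i\langle Q_j(x_ju),Qu\rangle-i\langle x_jQu,Q_ju\rangle
\le(2R\|Q_ju\|+\|Q_{jj}u\|)\|Qu\|.
\]
Induction on the degree gives $\|Q_ju\|\le2mR\|Qu\|$, and we iterate this bound.
\end{proof}

In particular, for real $\lambda$ and $u\in H$,
\begin{equation}\label{omega}
\omega(\lambda)\|u\|\le C\|(P-\lambda)u\|,\qquad
\omega(\lambda):=\inf_\xi\,\tilde{(P-\lambda)}(\xi)\ge c>0 .
\end{equation}
Hence $\|(P-\lambda)u\|$ is an equivalent norm on $H$. Let $H'$ be the antidual of $H$, and let $J:H\to L^2(\Omega)$ and $J':L^2(\Omega)\to H'$ be the embeddings.

Following \cite{Sy}, we substitute $w=v+\gamma u$. Then \eqref{ITP} says that $(u,v)$ is in the kernel of
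\[
\cL(\lambda,\gamma)=\begin{pmatrix}P-\lambda+\gamma V&V\\0&P-\lambda\end{pmatrix}:
H\times L^2(\Omega)\to L^2(\Omega)\times H'.
\]
It is convenient to let $\gamma$ vary freely here. Up to a rescaling of $u$, replacing $V$ by $tV$ is the same as replacing $\gamma$ by $t\gamma$. We write $\cL(\lambda)$ for $\cL(\lambda,1)$ in the Schr\"odinger case and for $\cL(\lambda,-\lambda)$ in the acoustic case. If $\cL(\lambda_0)$ is invertible, then
\begin{equation}\label{K}
\cL(\lambda_0)^{-1}\cL(\lambda)=I-(\lambda-\lambda_0)K,\qquad K=\cL(\lambda_0)^{-1}\diag(\rho J,J').
\end{equation}
The \emph{multiplicity} of a transmission eigenvalue $\lambda$ is the dimension of the span of the Jordan chains of $\cL$ at $\lambda$. It equals the algebraic multiplicity of $(\lambda-\lambda_0)^{-1}$ as an eigenvalue of $K$. Our substitution is holomorphic and invertible for $\gamma\ne0$, so this agrees with the multiplicity used in \cite{PV,V2}.

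\begin{rem}
In \cite{HKOP} one asks that $v,w\in L^2_{\rm loc}$ and that both are non-zero. This gives the same eigenvalues. Indeed, we shall always have $|V|\ge\delta$ outside a compact subset of $\Omega$, and $\gamma Vw=(P-\lambda)(v-w)\in L^2$, so that $v,w\in L^2$. If one of $v,w$ vanishes, the other is a function $u\in H$ with $|Pu|\le C|u|$. Then $u=0$, by letting $\tau\to\infty$ in the inequality of Tr\`eves \cite{Tr},
$\tau^m\int|u|^2e^{\tau|x|^2}dx\le C\int|Pu|^2e^{\tau|x|^2}dx$.
\end{rem}

In the rest of this section we assume that $\Lambda(P)=\{0\}$. Then $\tilde P(\xi)\to\infty$ by \cite[Proposition 10.2.9]{H2}, so the function $\Phi$ in \eqref{Phi} is finite. By \cite{CLR}, the volumes of a semialgebraic family of bounded sets are given by a polynomial in globally subanalytic functions of the parameter and their logarithms. Expanding these in Puiseux series, we get
\begin{equation}\label{reg}
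\Phi(r)\sim c\,r^a(\log r)^b,\qquad r\to\infty,
\end{equation}
with $c>0$. Here $a\ge n/m>0$, since $\tilde P(\xi)\le C(1+|\xi|)^m$.

\begin{prop}\label{prop_up}
We have $J\in\mathcal C_p$ for $p>a$. If $\cL(\lambda_0)$ is invertible for some $\lambda_0$, then the transmission eigenvalues are discrete and $N(r)=\mathcal O(\Phi(r))$.
\end{prop}

\begin{proof}
Suppose that $\|Pu\|\le r\|u\|$ on a subspace of $H$ with an $L^2$-orthonormal basis $u_1,\dots,u_d$. By Lemma \ref{lem_H},
\[
(2\pi)^{-n}\int_{\tilde P\le2Cr}|\hat u_j|^2d\xi\ge\frac34,
\]
while $\sum_j|\hat u_j(\xi)|^2\le|\Omega|$ by Bessel's inequality. Thus $d\le\frac43|\Omega|\Phi(2Cr)$. This proves the claim about $J$. It also shows that the operator $K$ in \eqref{K} is compact, with at most $C\Phi(Cr)$ singular values $s_j\ge1/r$. Weyl's inequality for the eigenvalues $z_j$ of $K$ gives
\[
\sum_j\log^+(r|z_j|)\le\sum_j\log^+(rs_j)\le C\int_0^r\Phi(Cs)\frac{ds}s=\mathcal O(\Phi(r)).
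\]
Hence $\mathcal O(\Phi(r))$ of the $z_j$ satisfy $|z_j|\ge e/r$, and the result follows from \eqref{reg}.
\end{proof}

When $V\ge\delta>0$ we can eliminate $v$. Then $\cL(\lambda,\gamma)$ is invertible exactly when the operator
$(P-\lambda)V^{-1}(P-\lambda)+\gamma(P-\lambda):H\to H'$
is invertible, and the two kernels have the same dimension. For real $\lambda$ the latter operator has the quadratic form
\[
B_{\lambda,\gamma}(u)=\|V^{-1/2}(P-\lambda)u\|^2+\gamma\langle(P-\lambda)u,u\rangle ,
\]
which is a compact perturbation of $B_{0,0}$. Using \eqref{omega}, and completing the square, we get
\begin{align}
\Re B_{\lambda,\gamma}(u)&\ge\Big(\frac1{\|V\|_{L^\infty}}-\frac{C|\gamma|}{\omega(\lambda)}\Big)\|(P-\lambda)u\|^2,&&\gamma\in\C,\label{low}\\
\delta B_{\lambda,\gamma}(u)&\le\|(P-\lambda+\gamma\delta/2)u\|^2-(\gamma\delta/2)^2\|u\|^2,&&\gamma\in\R.\label{upp}
\end{align}
Real eigenvalues will be produced by the continuity argument of \cite{PS}, see also \cite[Section 4]{HKOP}.

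\begin{lem}\label{lem_cross}
Let $B_s$, $0\le s\le1$, be a norm-continuous family of bounded Hermitian forms on $H$, with $B_0$ coercive and $B_s-B_0$ compact. If $B_1\le0$ on a subspace of dimension $d$, then $\sum_{0<s\le1}\dim\ker B_s\ge d$.
\end{lem}

\begin{proof}
In the scalar product $B_0$, the form $B_s$ is represented by $I-C_s$, with $C_s$ compact and self-adjoint. Each of the first $d$ max-min values of $C_s$ is continuous in $s$, vanishes at $s=0$, and is at least $1$ at $s=1$. So each of them equals $1$ for some $s$.
\end{proof}

\section{A criterion for the discreteness of transmission eigenvalues}\label{s3}

The following lemma will provide the counterexamples.

\begin{lem}\label{lem_t}
Let $\Lambda(P)=\{0\}$ and $V\ge\delta>0$. In both the Schr\"odinger and the acoustic case there are a compact interval $I\subset\R\setminus\{0\}$ of positive length and $0<t_0<t_1$, such that every $\lambda\in I$ is a transmission eigenvalue for the potential $t(\lambda)V$, with some $t(\lambda)\in[t_0,t_1]$.
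\end{lem}

\begin{proof}
Choose $u_0\in C_0^\infty(\Omega)$ with $\|u_0\|=1$ and $p_0=\langle Pu_0,u_0\rangle\ne0$. Choose $I$ so that $\gamma(p_0-\lambda)<0$ on $I$. Thus $I$ lies to the right of $p_0$ in the Schr\"odinger case, and between $0$ and $p_0$ in the acoustic case. Uniformly for $\lambda\in I$, the form $B_{\lambda,t\gamma}$ is coercive for small $t$ by \eqref{low}, and it is negative at $u_0$ for large $t$. Now apply Lemma \ref{lem_cross} with the parameter $t$.
\end{proof}

\begin{thm}\label{thm_disc}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] For every bounded open set $\Omega$ and every $V\in L^\infty(\Omega)$ with $V\ge\delta>0$, the set of transmission eigenvalues is discrete.
\item[(ii)] $\Lambda'(P)=\{0\}$ in the Schr\"odinger case, and $\Lambda(P)=\{0\}$ in the acoustic case.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii). By Proposition \ref{prop_up} we need only one point at which $\cL$ is invertible. In the acoustic case we take $\lambda_0=0$, since $B_{0,0}$ is coercive. In the Schr\"odinger case we regard $Q(\xi,\lambda)=P(\xi)-\lambda$ as a polynomial on $\R^{n+1}$. A vector $(\eta,c)$ lies in $\Lambda(Q)$ exactly when $\eta\cdot\nabla P\equiv c$. Thus $\Lambda(Q)=\{0\}$, and by \cite[Proposition 10.2.9]{H2},
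\[
\tilde Q(\xi,\lambda)^2=\tilde{(P-\lambda)}(\xi)^2+1\to\infty\quad\text{as }|\xi|+|\lambda|\to\infty.
\]
Hence $\omega(\lambda)\to\infty$ as $\lambda\to\pm\infty$. By \eqref{low} and the Lax--Milgram lemma, for each $\gamma\in\C$,
\begin{equation}\label{inv}
\cL(\lambda,\gamma)\text{ is invertible for all real $\lambda$ with $|\lambda|$ large enough.}
\end{equation}
This proves (i).

Now assume that (ii) fails. Suppose first that $\Lambda(P)\ne\{0\}$. After a rotation, $P=P_1(D_{x'})$, where $x=(x',x'')$ and $\Lambda(P_1)=\{0\}$. Let $\Omega=\Omega'\times\Omega''$ be a product of balls, and apply Lemma \ref{lem_t} to $P_1$, $\Omega'$ and the potential $1$. Take a sequence $\lambda_j$ which is dense in $I$, and corresponding solutions $(v_j,w_j)$. Split $\Omega''$ into sets $E_j$ of positive measure, and put $V=t(\lambda_j)$ on $\Omega'\times E_j$. Then $t_0\le V\le t_1$. Since $C_0^\infty(\Omega'')$ is dense in $L^2(\Omega'')$, the pair $(v_j\otimes1_{E_j},w_j\otimes1_{E_j})$ solves \eqref{ITP} with $\lambda=\lambda_j$. So (i) fails.

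There remains the Schr\"odinger case with $\Lambda(P)=\{0\}\ne\Lambda'(P)$. Then $\eta\cdot\nabla P\equiv1$ for some $\eta$, and
\[
(P-\lambda-z)e^{izx\cdot\eta}=e^{izx\cdot\eta}(P-\lambda),\qquad z\in\C .
\]
Multiplication by $e^{izx\cdot\eta}$ preserves $H$. As observed in \cite[Remark 3.2]{HKOP} for $D_{x_1}+\Delta_{x'}$, the set of transmission eigenvalues is therefore empty or equal to $\C$. By Lemma \ref{lem_t}, the second alternative holds for a suitable multiple of any given $V$.
\end{proof}

\begin{rem}
If $P$ is semibounded then $\Lambda'(P)=\Lambda(P)$, and we recover \cite[Theorem 3.3]{HKOP}. The condition $\Lambda'(P)=\{0\}$ also holds for the wave and Klein--Gordon operators, and for all non-degenerate ultrahyperbolic operators.
\end{rem}

\section{Infinitely many transmission eigenvalues: The acoustic case}\label{s4}

In view of \eqref{upp}, we look for many frequencies near which $P$ is almost equal to one and the same non-zero constant.

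\begin{lem}\label{lem_lattice}
Let $\Lambda(P)=\{0\}$, let $\mathbb L=(2\pi/\ell)\Z^n$ with $\ell>0$, and let $0<\kappa<1$. There are $c,C>0$ such that for every large $r$ one can find $\mu\in\R$ with $0<|\mu|\le Cr$, and at least $c\,\Phi(r)$ points $\xi\in\mathbb L$ with $\tilde{(P-\mu)}(\xi)\le3\kappa|\mu|$.
\end{lem}

\begin{proof}
By Taylor's formula, $\tilde P(\xi+\eta)\asymp\tilde P(\xi)$ for bounded $\eta$. So the number of $\xi\in\mathbb L$ with $\tilde P(\xi)\le r$ lies between $c\,\Phi(r/C)$ and $C\Phi(Cr)$. By \eqref{reg}, there is $\theta>0$ such that the set $Z_r=\{\xi\in\mathbb L:\theta r\le\tilde P(\xi)\le r\}$ has at least $c\,\Phi(r)$ elements for large $r$.

For a real polynomial $Q$ put $Q^\flat=(\sum_{\alpha\ne0}|\p^\alpha Q|^2)^{1/2}$. If $Q\ne0$, there is $\eta\in\mathbb L$ with
\begin{equation}\label{flat}
Q^\flat(\eta)<\kappa|Q(\eta)|,
\end{equation}
namely a large multiple of a lattice point at which the principal part of $Q$ is non-zero. Condition \eqref{flat} is open and homogeneous in $Q$. By compactness of the unit sphere in the space of polynomials of degree at most $m$, we may take $\eta$ from a finite set which does not depend on $Q$.

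Apply this to $Q=P(\xi+\cdot)$, $\xi\in Z_r$. A fixed proportion of the points of $Z_r$ use the same $\eta$. Translating them by $\eta$, we get at least $c\,\Phi(r)$ lattice points at which $P^\flat<\kappa|P|$ and $\tilde P\asymp r$, and hence $cr\le|P|\le Cr$. The set $\{s\in\R:cr\le|s|\le Cr\}$ is covered by a bounded number of intervals $|s-\mu|\le\kappa|\mu|$ with centers in it. One of these contains $P(\xi)$ for a fixed proportion of our points. At such points,
$\tilde{(P-\mu)}\le|P-\mu|+P^\flat\le3\kappa|\mu|$.
\end{proof}

\begin{thm}\label{thm_ac}
Let $\Lambda(P)=\{0\}$ and $V\ge\delta>0$. In the acoustic case there are $c,C>0$ such that, for all large $r$,
\[
c\,\Phi(r)\le N_\R(r)\le N(r)\le C\,\Phi(r).
\]
In particular, the set of real transmission eigenvalues is infinite.
\end{thm}

\begin{proof}
The upper bound is Proposition \ref{prop_up} with $\lambda_0=0$. Choose $\varphi\in C_0^\infty(\Omega)$ equal to $1$ on a cube of side $\ell$ with edges parallel to the axes. For a finite set $Z\subset\mathbb L$, consider the functions
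\[
u=\varphi\sum_{\xi\in Z}c_\xi e^{ix\cdot\xi}.
\]
They satisfy $\|u\|^2\ge\ell^n\sum|c_\xi|^2$, so they form a space of dimension $\#Z$. By Leibniz' formula,
\[
(P-\mu)u=\sum_\alpha\frac{D^\alpha\varphi}{\alpha!}\sum_{\xi\in Z}c_\xi\,\p^\alpha(P-\mu)(\xi)\,e^{ix\cdot\xi}.
\]
Cover $\Omega$ by finitely many period cubes and use Parseval's identity in each. This gives
\[
\|(P-\mu)u\|\le C_1\max_{\xi\in Z}\tilde{(P-\mu)}(\xi)\,\|u\|,
\]
with $C_1$ independent of $Z$ and $\mu$. Fix $\kappa$ with $3\kappa C_1\le\delta/(2+\delta)$, take $\mu$ and $Z$ from Lemma \ref{lem_lattice}, and put $\lambda=\mu/(1+\delta/2)$. Then $\|(P-\mu)u\|\le|\lambda\delta/2|\,\|u\|$, so $B_{\lambda,-\lambda}(u)\le0$ by \eqref{upp}. Lemma \ref{lem_cross}, applied to $B_{s\lambda,-s\lambda}$, gives $N_\R(Cr)\ge c\,\Phi(r)$. By \eqref{reg} this is the lower bound.
\end{proof}

\begin{rem}
This removes the hypothesis on small balls from \cite[Proposition 6.2]{HKOP}. For elliptic operators, $\Phi(r)\asymp r^{n/m}$. For the wave operator, $\Phi(r)\asymp r\log r$ if $n=2$, and $\Phi(r)\asymp r^{n-1}$ if $n\ge3$. For $D_{x_1}+\Delta_{x'}$ we have $\Phi(r)\asymp r^n$.
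\end{rem}

\section{Infinitely many transmission eigenvalues: The Schr\"odinger case}\label{s5}

Here we make the coupling constant complex. Analytic dependence on the potential has been used for generic existence results in \cite[Section 4]{HKOP2} and, for resonances, in \cite{Ch}.

\begin{thm}\label{thm_sch}
Let $\Lambda'(P)=\{0\}$ and $V\ge\delta>0$. In the Schr\"odinger case only finitely many transmission eigenvalues are real. For all $t>0$ outside a countable set, the potential $tV$ has infinitely many non-real transmission eigenvalues.
\end{thm}

\begin{proof}
The first claim follows from \eqref{inv} and Proposition \ref{prop_up}. For the second, fix an integer $p>a$ and consider the regularized determinant
\[
F(\lambda,t)={\det}_p\big(\cL(0,0)^{-1}\cL(\lambda,t)\big).
\]
It is entire on $\C^2$, and $\log|F|\le C(|\lambda|+|t|)^p$. By \eqref{inv}, $F(\cdot,t)\not\equiv0$ for each $t\in\C$. For $t>0$ the zeros of $F(\cdot,t)$ are the transmission eigenvalues of $tV$, and the order of a zero is at least $\dim\ker\cL(\lambda,t)$.

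Let $d(t)\le\infty$ be the number of zeros of $F(\cdot,t)$, with multiplicity. By \eqref{upp}, the form $B_{t\delta/2,t}$ is non-positive on any given finite-dimensional subspace of $H$ when $t$ is large. On the other hand, $B_{\lambda,t}$ is coercive for large $\lambda$. So Lemma \ref{lem_cross} gives
\begin{equation}\label{dt}
d(t)\to\infty\quad\text{as }t\to+\infty.
\end{equation}

Let $S_k$ be the set of $t\in\C$ for which $F(\cdot,t)$ has at most $k$ distinct zeros. By Hadamard's factorization theorem, $t\in S_k$ if and only if $q_1\p_\lambda F=q_2F$ for some polynomials $q_1,q_2$ in $\lambda$, not both zero, of degrees at most $k$ and $k+p$ respectively. Equivalently, the Wronskian of the functions
\[
\lambda^j\p_\lambda F\quad(0\le j\le k),\qquad\lambda^jF\quad(0\le j\le k+p)
\]
vanishes identically in $\lambda$. The Wronskian is entire in $(\lambda,t)$. Thus $S_k$ is either $\C$ or a closed discrete set.

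Suppose that $S_k=\C$ for some $k$, and take the least such $k$, with $S_{-1}=\emptyset$. For $t$ in the connected open set $\C\setminus S_{k-1}$ there are exactly $k$ distinct zeros. By Rouch\'e's theorem, small discs around them keep their number of zeros under a small change of $t$. No further zeros can appear, as the discs already contain $k$ distinct ones. So $d(t)$ is finite and constant on $\C\setminus S_{k-1}$, which contradicts \eqref{dt}. Therefore $\bigcup_kS_k$ is countable.
\end{proof}

\begin{rem}
In \cite[Proposition 5.1]{HKOP}, infinitely many real Schr\"odinger transmission eigenvalues are derived from a hypothesis on small balls. Theorem \ref{thm_sch} shows that this hypothesis is never satisfied.
\end{rem}

\section{The Weyl law for hypoelliptic operators}\label{s6}

In this section $P$ is hypoelliptic and bounded from below. Thus, as $|\xi|\to\infty$, we have $P(\xi)\to+\infty$ and $\p^\alpha P(\xi)/P(\xi)\to0$ for $\alpha\neq0$, see \cite[Section 11.1]{H2}. For $n\ge2$ every real hypoelliptic polynomial is of this kind, up to sign. It follows that
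\begin{equation}\label{vol}
(2\pi)^{-n}|\{P\le sr\}|\sim s^a\Phi(r),\qquad r\to\infty,\quad s>0.
\end{equation}
The perturbation may now vanish or change sign inside $\Omega$. We assume that there are $\delta>0$, a compact set $\Sigma\subset\Omega$, and a locally constant function $\sigma:\Omega\setminus\Sigma\to\{\pm1\}$, such that
\begin{equation}\label{hyp}
\sigma V\ge\delta\ \text{ a.e. in }\Omega\setminus\Sigma,\qquad\rho\ge\delta\ \text{ a.e. in }\Omega.
\end{equation}

We shall show that the operator $rK$, formed at $\lambda_0=-r$, is similar to a self-adjoint operator plus an error which is small in a Schatten norm. Throughout, $r\to+\infty$. Consider the self-adjoint operators on $L^2(\R^n)$
\[
L_2=r^{-1}P+1,\qquad L_1=L_2+\beta V,
\]
where $\beta=1/r$ in the Schr\"odinger case and $\beta=1$ in the acoustic case. The diagonal entries of $\cL(-r)$ are $rL_1$ and $rL_2$. With $\rho=1$ outside $\Omega$, we have $L_1\ge\rho-C/r$ and $L_2\ge1-C/r$, so the inverses are uniformly bounded. Put
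\[
G_j=1_\Omega L_j^{-1}1_\Omega,\qquad\cH_j=\{g\in L^2(\Omega):L_jg=0\text{ in }\Omega\},
\]
and let $\Pi_j$ be the orthogonal projection onto $\cH_j$. The orthogonal complement of $\cH_j$ in $L^2(\Omega)$ is the closed subspace $L_jH$, and $G_jL_ju=u$ for $u\in H$.

\begin{lem}\label{lem_cut}
Let $\chi\in C^\infty(\Omega)$ be real and bounded, with $\nabla\chi$ compactly supported in $\Omega$. Then $\|(1-\Pi_j)\chi\Pi_j\|\to0$. If $\chi\in C_0^\infty(\Omega)$, then $\|\chi\Pi_j\|\to0$.
\end{lem}

\begin{proof}
For $\alpha\ne0$ we have $\sup|\p^\alpha P|/(P+r)\to0$. Since $\|L_1u\|\asymp\|L_2u\|$, Leibniz' formula gives $\|[L_j,\chi]u\|\le o(1)\|L_ju\|$ for $u\in C_0^\infty(\R^n)$. If $g\in\cH_j$ and $\chi u\in C_0^\infty(\Omega)$, then
\[
|\langle\chi g,L_ju\rangle|=|\langle g,[L_j,\chi]u\rangle|\le o(1)\|g\|\,\|L_ju\|.
\]
Taking all $u\in C_0^\infty(\Omega)$ gives the first claim. For the second we may take all $u\in C_0^\infty(\R^n)$, and the functions $L_ju$ are then dense in $L^2(\R^n)$.
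\end{proof}

\begin{lem}\label{lem_E}
For large $r$ and every $y\in L^2(\Omega)$ there is a unique $Ey\in\cH_2$ such that $y-VEy\in L_1H$. The operator $E$ is uniformly bounded, and $\|E\chi\|\to0$ for real $\chi\in C_0^\infty(\Omega)$.
\end{lem}

\begin{proof}
By the resolvent identity, the operator $U=1-\beta G_1V$ has the inverse $1+\beta G_2V$. Moreover $L_1Ug=L_2g$ in $\Omega$, so $U\cH_2=\cH_1$. For $g\in\cH_2$, the condition $y-Vg\perp\cH_1$ therefore reads
\[
\Pi_2Ag=\Pi_2U^*y,\qquad A=U^*V=V-\beta VG_1V .
\]
The operator $A$ is self-adjoint and uniformly bounded. From $0\le G_1\le\rho^{-1}+C/r$ we get, in both cases,
\begin{equation}\label{A}
V/\rho-C/r\le A\le V.
\end{equation}

Take a real $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $\Sigma$, and put $\chi_\pm=(1-\chi)1_{\{\sigma=\pm1\}}$. Let $g\in\cH_2$, $\|g\|=1$, and $g_\pm=\chi_\pm g$. By Lemma \ref{lem_cut}, $g=g_++g_-+o(1)$ and $\Pi_2g_\pm=g_\pm+o(1)$, uniformly in $g$. Hence, by \eqref{A} and \eqref{hyp},
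\[
\Re\langle\Pi_2Ag,g_+-g_-\rangle=\langle Ag_+,g_+\rangle-\langle Ag_-,g_-\rangle+o(1)\ge c-o(1).
\]
So the self-adjoint operator $\Pi_2A|_{\cH_2}$ has a uniformly bounded inverse, and $E=(\Pi_2A|_{\cH_2})^{-1}\Pi_2U^*$. Finally, $E$ vanishes on $L_1H$, so that $\|E\chi\|\le C\|\Pi_1\chi\|=C\|\chi\Pi_1\|\to0$.
\end{proof}

Fix an even integer $p>a$, and let $k\ge p$ be an integer. The Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Si} states that
\begin{equation}\label{KSS}
\|f(x)g(D)\|_k^k\le(2\pi)^{-n}\|f\|_{L^k}^k\|g\|_{L^k}^k .
\end{equation}
Together with \eqref{reg}, \eqref{vol} and $L_1^{-1}=L_2^{-1}(1-\beta VL_1^{-1})$, it gives, for measurable $S\subset\Omega$,
\begin{equation}\label{S}
\|1_SL_j^{-1}\|_k^k\le C_k|S|\,\Phi(r).
\end{equation}
We write $X\equiv Y$ if $\|X-Y\|_k^k=o(\Phi(r))$ for all $k\ge p$. We shall repeatedly use H\"older's inequality in the form
\begin{equation}\label{Ho}
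|\tr X^k-\tr Y^k|\le k\|X-Y\|_k\max(\|X\|_k,\|Y\|_k)^{k-1}.
\end{equation}

\begin{prop}\label{prop_K}
For large $r$ the operator $\cL(-r)$ is invertible. If $\lambda_j$ are the eigenvalues of $\cL$, repeated according to multiplicity, then $r/(\lambda_j+r)$ are the non-zero eigenvalues of a uniformly bounded operator $K_r$ on $L^2(\Omega)^2$, and
\begin{equation}\label{Kr}
K_r\equiv\begin{pmatrix}\rho G_1&-VG_2\\0&G_2\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
The map $L_2:L^2(\Omega)\to H'$ is onto, being the adjoint of a map which is bounded from below, and its kernel is $\cH_2$. So Lemma \ref{lem_E} shows that $\cL(-r)$ is bijective. Let $K$ be given by \eqref{K} with $\lambda_0=-r$. The equation $(u',v')=rK(u,v)$ means that
\[
rL_1u'+Vv'=r\rho u,\qquad L_2v'=v\quad\text{in }\Omega.
\]
We use $f=rL_1u\in L_1H$ in place of $u$, so that $ru=G_1f$. Then $v'-G_2v\in\cH_2$, and Lemma \ref{lem_E} gives
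\[
f'=y-VEy,\qquad v'=G_2v+Ey,\qquad\text{where }y=\rho G_1f-VG_2v.
\]
These formulas define $K_r(f,v)=(f',v')$ on all of $L^2(\Omega)^2$. The range of $K_r$ lies in $L_1H\times L^2(\Omega)$, so $K_r$ and $rK$ have the same non-zero eigenvalues, with the same algebraic multiplicities.

To prove \eqref{Kr} it suffices to show that $E\phi G_j\equiv0$ for $\phi\in L^\infty(\Omega)$. Let $\chi\in C_0^\infty(\Omega)$, $0\le\chi\le1$. Writing $E=E\chi+E(1-\chi)$ and using \eqref{S}, we get
\[
\|E\phi G_j\|_k\le C\big(\|E\chi\|+|\Omega\setminus\{\chi=1\}|^{1/k}\big)\Phi(r)^{1/k}.
\]
Now let $r\to\infty$, and then let $\{\chi=1\}$ exhaust $\Omega$.
\end{proof}

The traces of powers are given by a limit theorem of Szeg\H o type.

\begin{lem}\label{lem_tr}
Let $C_V=\int_\Omega(1+\rho^a)\,dx$ and $I_k=\int_0^\infty(1+s)^{-k}\,d(s^a)$. Then $\tr K_r^k\sim C_VI_k\Phi(r)$ for $k\ge p$.
\end{lem}

\begin{proof}
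By \eqref{Kr} it suffices to show that $\tr(\rho G_1)^k\sim I_k\Phi(r)\int_\Omega\rho^a\,dx$ when $L_1=r^{-1}P+\rho$, for any bounded $\rho\ge\delta$. Indeed, $G_2$ is the case $\rho=1$, and $G_1\equiv G_2$ in the Schr\"odinger case. A change of $\rho$ by $\eps$ in $L^\infty(\Omega)$ changes $\rho G_1$ by $\mathcal O(\eps\Phi(r)^{1/k})$ in $\mathcal C_k$. So we may assume that $\rho=c_i$ on $S_i$, for a finite measurable partition $\{S_i\}$ of $\Omega$.

Let $S\subset\Omega$ be measurable, $g\in C_0^\infty(\R)$, and $g_r=g(P(D)/r)$. Then
\[
\|[1_S,g_r]\|_2^2=(2\pi)^{-2n}\int|\hat{1_S}(\eta)|^2\int\Big|g\Big(\frac{P(\xi+\eta)}r\Big)-g\Big(\frac{P(\xi)}r\Big)\Big|^2d\xi\,d\eta .
\]
The inner integral is $\mathcal O(\Phi(r))$ uniformly in $\eta$. For fixed $\eta$ it is $o(\Phi(r))$, because $P(\xi\pm\eta)-P(\xi)=o(r)$ uniformly on $\{P\le Cr\}$. By dominated convergence, $\|[1_S,g_r]\|_2^2=o(\Phi(r))$. The operator
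\[
1_Sg_r^k1_S-(1_Sg_r1_S)^k=\sum_{j=1}^{k-1}(1_Sg_r)^j(1-1_S)g_r^{k-j}1_S
\]
therefore has trace norm $o(\Phi(r))$. Hence, by \eqref{vol},
\[
\Phi(r)^{-1}\tr(1_Sg_r1_S)^k\to|S|\int_0^\infty g(s)^k\,d(s^a).
\]

For $c>0$ let $R_c=(r^{-1}P+c)^{-1}$. Take $g(s)=\theta(s)/(s+c)$, where $\theta\in C_0^\infty((-c,\infty))$, $0\le\theta\le1$, and $\theta=1$ on $[-c/2,T]$. By \eqref{KSS}, the quantity $\limsup_r\Phi(r)^{-1}\|1_S(R_c-g_r)\|_k^k$ tends to $0$ as $T\to\infty$. We conclude that
\[
[1_S,R_c]\equiv0,\qquad\Phi(r)^{-1}\tr(c1_SR_c1_S)^k\to|S|c^aI_k.
\]
Finally, $(L_1^{-1}-R_{c_i})1_{S_i}=L_1^{-1}(c_i-\rho)[R_{c_i},1_{S_i}]\equiv0$. Thus $\rho G_1\equiv\bigoplus_ic_i1_{S_i}R_{c_i}1_{S_i}$, and the lemma follows.
\end{proof}

Traces of powers were used for this problem in \cite{HKOP2,Ro}. By themselves they do not determine a distribution in the complex plane. In place of an eigenvalue-free region we use an argument known for sequences of almost Hermitian matrices \cite{GSC}.

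\begin{thm}\label{thm_weyl}
Let $P$ be hypoelliptic and bounded from below, let $\Omega$ be any bounded open set, and let $V\in L^\infty(\Omega)$ satisfy \eqref{hyp}. In both the Schr\"odinger and the acoustic case, the transmission eigenvalues are discrete and
\[
N(r)\sim\Phi(r)\int_\Omega(1+\rho(x)^a)\,dx,\qquad r\to\infty.
\]
For each $\theta>0$, only $o(\Phi(r))$ of the eigenvalues with $|\lambda|\le r$ satisfy $|\arg\lambda|\ge\theta$.
\end{thm}

\begin{proof}
Discreteness follows from Propositions \ref{prop_up} and \ref{prop_K}. Conjugate \eqref{Kr} by $\diag(\eps\rho^{-1/2},1)$, where $\eps=\eps(r)\to0$. This multiplies the upper right entry by $\eps\rho^{-1/2}$, and the norm of the error by at most $C/\eps$. So if $\eps$ tends to $0$ slowly enough, $K_r$ is similar to
\[
\diag(\rho^{1/2}G_1\rho^{1/2},G_2)+W_r,\qquad\|W_r\|_p^p=o(\Phi(r)).
\]
The first term is self-adjoint. By Schur's lemma, the eigenvalues $z_j=r/(\lambda_j+r)$ are diagonal entries of this sum in some orthonormal system $e_j$. Hence
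\begin{equation}\label{Im}
\sum_j|z_j|^p=\mathcal O(\Phi(r)),\qquad
\sum_j|\Im z_j|^p\le\sum_j|\langle W_re_j,e_j\rangle|^p=o(\Phi(r)).
\end{equation}

The measures $\mathfrak m_r=\Phi(r)^{-1}\sum_j|z_j|^p\delta_{z_j}$ have bounded mass and are supported in a fixed disc. Let $\mathfrak m$ be a weak limit along a sequence $r\to\infty$. By \eqref{Im}, $\mathfrak m$ is supported on $\R$. For integers $l\ge1$ the function $z^{p+l}|z|^{-p}$ is continuous, and equals $z^l$ on $\R$. Lidskii's theorem and Lemma \ref{lem_tr} give
\[
\int z^l\,d\mathfrak m=\lim\Phi(r)^{-1}\tr K_r^{p+l}=C_VI_{p+l},\qquad l\ge1.
\]
By the Weierstrass theorem, these moments determine $\mathfrak m$ on $\R\setminus\{0\}$. There it must be the image of $C_V(1+s)^{-p}d(s^a)$ under $s\mapsto1/(1+s)$. Let $f$ be continuous with compact support in $\C$. The function $|z|^{-p}f(1/z-1)$ vanishes near $0$, and integrating it against $\mathfrak m_r$ we get
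\[
\Phi(r)^{-1}\sum_jf(\lambda_j/r)\to C_V\int_0^\infty f(s)\,d(s^a).
\]
The limit measure gives no mass to the unit circle, nor to the closed sector $|\arg\lambda|\ge\theta$. Both claims follow. In the acoustic case $0$ may be among the $\lambda_j$, but it contributes only $\mathcal O(1)$.
\end{proof}

\begin{rem}
If $V\ge\delta$, then by Theorem \ref{thm_sch} all but finitely many Schr\"odinger transmission eigenvalues are non-real. Their counting function is thus asymptotic to $2|\Omega|\Phi(r)$, independently of $V$.
\end{rem}

\section{The remainder in the Weyl law for the Laplacian}\label{s7}

In this section we consider the acoustic case with $P=-\Delta$ and $n\ge2$. We assume that $\Omega$ is a domain with $C^\infty$ boundary $\Gamma$, and that
\begin{equation}\label{smooth}
V\in C^\infty(\overline\Omega),\qquad1+V>0\ \text{ in }\overline\Omega,\qquad V\ne0\ \text{ on }\Gamma.
\end{equation}
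Let $\sigma$ be the sign of $V$ on $\Gamma$, and put $\rho_1=1+V$, $\rho_2=1$, $M=r^{(n-1)/2}$.

As in \cite{PV}, we compare $N(r)$ with a Dirichlet counting function, by applying the argument principle to a determinant on $\Gamma$. Two points allow us to avoid the factor $r^\eps$. Away from the positive axis, we bound the argument of the determinant directly, using a numerical range. Near the positive axis, we estimate the determinant in the mean.

\subsection{Dirichlet eigenfunctions}
Let $(\mu_i,\phi_i)$ run through the Dirichlet eigenpairs of both problems $-\Delta\phi=\mu\rho_j\phi$, $j=1,2$. For each $j$ the $\phi_i$ are real and form an orthonormal basis of $L^2(\rho_jdx)$. Put $\epsilon_i=1$ if $j=1$, and $\epsilon_i=-1$ if $j=2$. Let $\psi_i=\p_\nu\phi_i|_\Gamma$, where $\nu$ is the outer normal. By Seeley's theorem, see \cite[Section 17.5]{H3},
\begin{equation}\label{Seeley}
N_D(r):=\#\{i:\mu_i\le r\}=\frac{\omega_nr^{n/2}}{(2\pi)^n}\int_\Omega(1+\rho_1^{n/2})\,dx+\mathcal O(M),
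\end{equation}
where $\omega_n$ is the volume of the unit ball. We set
\[
\Theta=(r-\Delta_\Gamma)^{1/4},\qquad e_i=\Theta\psi_i/(\mu_i+r).
\]

\begin{lem}\label{lem_e}
For $r\ge1$ we have $\sum_i|\langle f,e_i\rangle|^2\le C\|f\|^2$, $f\in L^2(\Gamma)$. For each $L$ there is $L'$ such that the spectral projection $\Pi=1_{[0,L'r]}(-\Delta_\Gamma)$ satisfies
\[
\|(1-\Pi)e_i\|=\mathcal O(r^{-\infty}),\qquad\|e_i\|^2\le C_L\,\mu_ir^{-3/2},\qquad\text{for }\mu_i\le Lr.
\]
\end{lem}

\begin{proof}
Let $u=\sum c_i\phi_i/(\mu_i+r)$ be a finite sum, with $j$ fixed and $\sum|c_i|^2=1$. Then $\|u\|_{H^2}\le C$ and $\|u\|_{H^1}\le Cr^{-1/2}$. By the trace inequalities,
\[
\Big\|\sum c_ie_i\Big\|^2=\|\Theta\p_\nu u\|^2\le C\|u\|_{H^2}^2+Cr^{1/2}\|u\|_{H^1}\|u\|_{H^2}\le C.
\]
The first claim follows by duality.

The bound on $(1-\Pi)e_i$ is the usual estimate in the elliptic region. Let $h=r^{-1/2}$, and take normal coordinates $(x',x_n)$ in a collar of $\Gamma$. Consider operators $T=\theta(x_n)b(-h^2\Delta_\Gamma)$, where $\theta$ is a cutoff equal to $1$ near $0$, and $b$ is smooth, vanishes near $(-\infty,L'/2]$ and equals $1$ on $[L',\infty)$. The function $T\phi_i$ vanishes on $\Gamma$, and $\|h\nabla T\phi_i\|^2\ge cL'\|T\phi_i\|^2$. Since $h^2\mu_i\le L$, integration by parts gives, for large $L'$,
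\[
\|T\phi_i\|_{H^1_h}\le C\|[-h^2\Delta-h^2\mu_i\rho_j,T]\phi_i\|\le Ch\|T'\phi_i\|_{H^1_h}+\mathcal O(h^\infty).
\]
Here $H_h^s$ is the semiclassical Sobolev space, and $T'$ is an operator of the same form whose cutoffs equal $1$ near the supports of those of $T$. By iteration, $\|T\phi_i\|=\mathcal O(h^\infty)$. All Sobolev norms of $\phi_i$ are polynomially bounded in $r$, so interpolation gives $T\phi_i=\mathcal O(h^\infty)$ in each of them. Taking the normal derivative, we get $\|(1-\Pi)e_i\|=\mathcal O(r^{-\infty})$.

The last bound follows from this, from $\|\Pi\Theta\|^2\le C_Lr^{1/2}$, and from the estimate $\|\psi_i\|^2\le C\mu_i$ given by Rellich's identity.
\end{proof}

\subsection{The Dirichlet-to-Neumann maps}
Let $u_j(\lambda,f)$ solve $(\Delta+\lambda\rho_j)u=0$, $u|_\Gamma=f$, and let $\cN_j(\lambda)f=\p_\nu u_j(\lambda,f)$. Put
\[
X(\lambda)=\frac{\cN_2(\lambda)-\cN_1(\lambda)}\lambda,\qquad Y(\lambda)=\sigma\Theta X(\lambda)\Theta.
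\]
By Green's formula, $u_j(\lambda,f)$ has the Fourier coefficients $\langle f,\psi_i\rangle/(\lambda-\mu_i)$, and
\[
\langle(\cN_j(\lambda)-\cN_j(0))f,g\rangle=-\lambda\langle\rho_ju_j(\lambda,f),u_j(0,g)\rangle.
\]
As $\cN_1(0)=\cN_2(0)$, we obtain
\begin{equation}\label{Y}
Y(\lambda)=\sigma\sum_i\epsilon_i\frac{(\mu_i+r)^2}{\mu_i(\mu_i-\lambda)}\langle\,\cdot\,,e_i\rangle e_i .
\end{equation}
By Lemma \ref{lem_e} the series converges strongly on $L^2(\Gamma)$.

We shall use two results of Vodev. For $\Im\lambda\ge0$ put $h=\max(|\Re\lambda|,\Im\lambda)^{-1/2}$ and $z=h^2\lambda$. On $T^*\Gamma$ let $\tau_j=(|\xi'|^2-z\rho_j)^{1/2}$, $\Re\tau_j>0$. For every small $\eps>0$ and for $h\le h(\eps)$,
\begin{equation}\label{Vod}
\big\|h\cN_j(\lambda)-\Op_h\big(\tau_j(1-\chi_j)+hb\big)\big\|_{L^2(\Gamma)\to H^1_h(\Gamma)}\le C\eps
\end{equation}
in each of the following two cases, with a symbol $b$ which does not depend on $j$.
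\begin{itemize}
\item[(a)] $\Re z\le0$ or $\Im z\ge h^{1/4}$, and $\chi_j=0$ \cite[Theorem 3.3]{V1}.
\item[(b)] $\Re z=1$, $C_\eps h\le\Im z\le h^{1/4}$, and $\chi_j=\chi((|\xi'|^2/\rho_j-1)/\eps^2)$, where $\chi\in C_0^\infty(\R)$ is a fixed cutoff equal to $1$ near $0$ \cite[Theorem 1.2]{V2}.
\end{itemize}

\begin{lem}\label{lem_num}
There are $c,C>0$ and $C_0\ge2$ such that for large $r$,
\[
\|Y(\lambda)\|\le C,\qquad\Re\big(e^{-i\pi/4}Y(\lambda)\big)\ge c,
\]
whenever $|\lambda|=r$ and $C_0r^{-1/2}\le\arg\lambda\le\pi$.
\end{lem}

\begin{proof}
Let $q=\tau_2(1-\chi_2)-\tau_1(1-\chi_1)$. For large $|\xi'|$ we have $q=zV/(\tau_1+\tau_2)$. For bounded $|\xi'|$ we have $|\p^\alpha\tau_j|\le C_\alpha|\tau_j|^{1-2|\alpha|}$. So for fixed $\eps$, $q$ is bounded in the class $S^{-1}_{1/4}$ of symbols of order $-1$ which lose $h^{-1/4}$ with each derivative.

By \eqref{Vod}, the operator $h(\cN_2-\cN_1)-\Op_h(q)$ is $\mathcal O(\eps):L^2\to H^1_h$. It equals its transpose up to $o(1)$, since $\cN_j^t=\cN_j$ and $q$ is even in $\xi'$. By duality and interpolation it is $\mathcal O(\eps):H_h^{-1/2}\to H_h^{1/2}$ for small $h$. Also, $|\tau_j\chi_j|\le C\eps$ for small $h$. Thus, up to an error of norm $\mathcal O(\eps)$, $Y(\lambda)$ is the quantization of a symbol in $S^0_{1/4}$ which differs by $\mathcal O(\eps)$ from
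\[
y=\sigma(|z|+|\xi'|^2)^{1/2}\,\frac{\tau_2-\tau_1}z=\frac{|V|\,(|z|+|\xi'|^2)^{1/2}}{\tau_1+\tau_2}.
\]
Both $\tau_j$ lie in the closed fourth quadrant, and $|\tau_1|^2+|\tau_2|^2\ge|zV|\ge c$. So $y$ lies in the closed first quadrant, and $|y|\asymp1$ with constants independent of $\eps$. Fix $\eps$ small, and apply G\aa rding's inequality.
\end{proof}

\subsection{The determinant}
By \eqref{Y},
\[
Y(\lambda)-Y(-r)=\sigma\sum_i\epsilon_i\frac{(\mu_i+r)(\lambda+r)}{\mu_i(\mu_i-\lambda)}\langle\,\cdot\,,e_i\rangle e_i.
\]
Let $Y_1(\lambda)$ be the finite part of this sum in which $\mu_i\le Lr$, and put $Y_0=Y-Y_1$. For $L\ge4$, the function $Y_0$ is holomorphic in the disc $|\lambda|<2r$, and there $\|Y_0(\lambda)-Y(-r)\|\le C/L$ by Lemma \ref{lem_e}. Using Lemma \ref{lem_num}, we fix $L$ so large that
\begin{equation}\label{Y0}
\|Y_0(\lambda)\|\le C,\qquad\Re\big(e^{-i\pi/4}Y_0(\lambda)\big)\ge c/2,\qquad|\lambda|<2r.
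\end{equation}
The function
\[
G(\lambda)=\det\big(I+Y_0(\lambda)^{-1}Y_1(\lambda)\big)
\]
is meromorphic in this disc, and $G(\bar\lambda)=\overline{G(\lambda)}$. The next lemma is a version of \cite[Corollary 3.2]{PV}.

\begin{lem}\label{lem_ord}
The order of $G$ at $\lambda$ equals the multiplicity of $\lambda$ as an eigenvalue of $\cL$, minus $\#\{i:\mu_i=\lambda\}$.
\end{lem}

\begin{proof}
Let $\mathcal D=H^2(\Omega)\cap H^1_0(\Omega)$. Every $v\in L^2(\Omega)$ with $\Delta v\in L^2(\Omega)$ is uniquely of the form $v_0+u_2(0,f)$, with $v_0\in\mathcal D$ and $f\in H^{-1/2}(\Gamma)$. Hence the Jordan chains of $\cL$ correspond bijectively to those of the pencil
\[
(u,v_0,f)\mapsto\big((-\Delta-\lambda\rho_1)u+Vv,\ (-\Delta-\lambda)v,\ \p_\nu u\big),
\]
acting from $\mathcal D^2\times H^{-1/2}(\Gamma)$ to $L^2(\Omega)^2\times H^{1/2}(\Gamma)$. Its upper left $2\times2$ block is triangular, with the two Dirichlet problems on the diagonal. The Schur complement of this block is $X(\lambda)$, because the first two components vanish when $v=u_2(\lambda,f)$ and $u=(v-u_1(\lambda,f))/\lambda$.

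By the Gohberg--Sigal theory \cite{GS}, the multiplicity of finitely meromorphic Fredholm families is additive under products. It vanishes for triangular factors with identity diagonal, and for $I+Y_0^{-1}Y_1$ it is the order of the determinant. The lemma follows.
\end{proof}

\begin{thm}\label{thm_rem}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary, and assume \eqref{smooth}. Then the acoustic transmission eigenvalues for $P=-\Delta$ satisfy
\[
N(r)=\frac{\omega_nr^{n/2}}{(2\pi)^n}\int_\Omega\big(1+(1+V)^{n/2}\big)\,dx+\mathcal O\big(r^{(n-1)/2}\big).
\]
\end{thm}

\begin{proof}
Since $N$ is monotone, we may assume that the circle $|\lambda|=r$ contains no transmission eigenvalue and no $\mu_i$. By Lemma \ref{lem_ord} and the symmetry of $G$, the difference $N(r)-N_D(r)$ equals $1/\pi$ times the change of $\arg G$ along the upper half of this circle, up to a constant coming from $\lambda=0$. In view of \eqref{Seeley}, we have to show that this change is $\mathcal O(M)$. We split the half circle at $\lambda_*=r\exp(iC_0r^{-1/2})$.

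Consider first the arc from $\lambda_*$ to $-r$. There $\|Y_1\|\le\|Y\|+\|Y_0\|\le C$. The projection $\Pi$ of Lemma \ref{lem_e} commutes with $\sigma$ and has rank $\mathcal O(M)$. The number of terms in $Y_1$ and their coefficients are polynomially bounded in $r$, so that $\|(1-\Pi)Y_1\|_1=\mathcal O(r^{-\infty})$. Hence
\begin{equation}\label{tr1}
\|Y_1(\lambda)\|_1\le CM.
\end{equation}
By Lemma \ref{lem_num} and \eqref{Y0}, the operators $Y_0+sY_1=(1-s)Y_0+sY$, $0\le s\le1$, have uniformly bounded inverses. Therefore
\begin{equation}\label{log}
\log G(\lambda)=\int_0^1\tr\big((Y_0+sY_1)^{-1}Y_1\big)\,ds=\mathcal O(M)
\end{equation}
defines a continuous branch of the logarithm on this arc. So $\arg G$ changes by $\mathcal O(M)$ along it.

For the arc from $r$ to $\lambda_*$, write $\lambda=\lambda_*+r^{1/2}\zeta$ and $\mu_i=\lambda_*+r^{1/2}\zeta_i$, where $\mu_i\le Lr$. The arc lies in $|\zeta|\le C_0$. The $\zeta_i$ lie on a horizontal line at distance at least $1$ from the origin. By \eqref{Seeley}, each unit segment of this line contains $\mathcal O(M)$ of them, so that $\sum_i|\zeta_i|^{-2}\le CM$. Let $\mathbb D$ be the disc $|\zeta|<5C_0$. For $\zeta\in\mathbb D$, Lemma \ref{lem_e} gives
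\[
\|Y_1(\lambda)-Y_1(\lambda_*)\|_1\le\sum_{\mu_i\le Lr}\frac{(\mu_i+r)^2|\lambda-\lambda_*|\,\|e_i\|^2}{\mu_i|\mu_i-\lambda|\,|\mu_i-\lambda_*|}
\le C\sum_i\frac1{|\zeta_i|\,|\zeta_i-\zeta|}.
\]
The area integral of $|\zeta_i-\zeta|^{-1}$ over $\mathbb D$ is at most $C/|\zeta_i|$. Using \eqref{tr1} at $\lambda_*$, and the bound $\log|G|\le C\|Y_1\|_1$, we see that the area integral of $\log^+|G|$ over $\mathbb D$ is $\mathcal O(M)$.

By Lemma \ref{lem_ord}, the function
\[
g(\zeta)=G(\lambda)\prod_{\zeta_i\in\mathbb D}(\zeta-\zeta_i)
\]
is holomorphic in $\mathbb D$. The product has $\mathcal O(M)$ factors, so the integral of $\log^+|g|$ over $\mathbb D$ is $\mathcal O(M)$ as well. By subharmonicity, $\log|g|\le CM$ for $|\zeta|\le4C_0$. On the other hand, $\log|g(0)|\ge-CM$ by \eqref{log}. By Jensen's formula, $g$ has $\mathcal O(M)$ zeros $\zeta'$ with $|\zeta'|\le2C_0$. Landau's lemma \cite[Section 3.9, Lemma $\alpha$]{Ti} then gives
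\[
\frac{g'(\zeta)}{g(\zeta)}=\sum_{\zeta'}\frac1{\zeta-\zeta'}+\mathcal O(M),\qquad|\zeta|\le C_0.
\]
Along a circular arc, the argument of each factor $\zeta-\zeta'$ or $\zeta-\zeta_i$ changes by at most $2\pi$. Hence $\arg G$ changes by $\mathcal O(M)$ along the second arc too, and the theorem follows.
\end{proof}

\end{document}
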